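\documentclass[aps,prd,onecolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Hagedorn temperature and black holes of finite size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The long-string account of black-hole entropy rests on a zero mode of the
thermal scalar at the Hawking temperature. This mode is known in Rindler space
and on the two-dimensional cigar, and it has been assumed to survive for general
black holes. We determine its fate in type II string theory. For any compact,
non-extremal vacuum horizon, static or rotating, the thermal-scalar mass has no
correction linear in the curvature. We find the quadratic correction in closed
form. It has a pole at the Hawking temperature, where the expansion must be
resummed. The resummed problem is a Lichnerowicz equation deformed by the horizon
Killing vector. For Schwarzschild black holes we prove two-sided bounds on its
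lowest eigenvalue. They show that the Rindler result is accurate up to a relative
temperature shift of order $\alpha'/r_H^2$, but that the mass never reaches zero.
At the Hawking temperature the lowest mode becomes the negative mode of Gross,
Perry and Yaffe.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{From Rindler space to black holes of finite size}

The exponential growth of the string spectrum is encoded in one Euclidean field,
the thermal scalar. It winds once around the time circle and becomes massless at
the Hagedorn temperature \cite{atick}. For type II strings in Rindler space, its
lowest eigenvalue is \cite{giveon,mvz1}
\begin{equation}\label{rindler}
m^2_{\text{Rindler}}=-\frac{2}{\alpha'}(1-\nu),\qquad
\nu\equiv\frac{\beta}{\beta_{\text{Hawking}}}.
\end{equation}
From the zero at $\nu=1$, Mertens, Verschelde and Zakharov \cite{mvz2,review}
concluded that $\beta_{\text{Hagedorn}}=\beta_{\text{Hawking}}$. A shell of long
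strings then adds the entropy $\beta_{\text{Hawking}}\,\delta M$, which
integrates to the area law.

Eq.~(\ref{rindler}) refers to an infinitely large black hole. To reach finite
size and the Wald entropy, Ref.~\cite{mvz2} assumes that the mode stays marginal,
and notes in its footnote 7 that a proof is lacking. We replace this assumption
by a calculation.

Section II defines the thermal scalar on a curved horizon. Section III states the
results and derives them. Section IV discusses what they mean for the long-string
picture.

\subsection{Beyond Rindler space}

The main evidence for marginality comes from the $SL(2,\mathbb R)/U(1)$ cigar,
where the zero mode is exact \cite{sahakyan,giveon}. Giveon and Itzhaki pointed
out the role of worldsheet $N=2$ supersymmetry there, and suggested that the
physics at the tip is universal. Later work treats backreaction
\cite{puncture,analytic}, the limit of many dimensions \cite{chen,lee} and charge
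\cite{toni}. These analyses use the cigar or the two-derivative action of the
thermal scalar. Curvature corrections to that action are known in backgrounds
where the time circle does not shrink \cite{harmark}.

The closest earlier calculation is by Imamura, Koyama and Nobuyama
\cite{imamura}. They obtained the masses of twisted strings at isolated orbifold
points to first order in the curvature, and identified one such mode with a
gravitational instability. A qualitative link between winding tachyons and
black-hole instabilities was proposed by Barb\'on and Rabinovici \cite{barbon}.

To our knowledge the following questions have remained open:
\begin{itemize}
\item What is the leading correction to (\ref{rindler}) on a curved horizon?
\item Does the curvature expansion hold at the Hawking temperature?
\item Is the lowest mode marginal for a Schwarzschild black hole?
\end{itemize}

\section{Strings at a horizon. Preliminaries}

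We consider type II strings at tree level on a Ricci-flat Euclidean black hole of
dimension $4\le D\le10$, times flat directions. Corrections to the background
start at order $\alpha'^3$ \cite{grisaru} and will not matter. Let
$\xi=\partial_\theta$ be the horizon Killing vector, with
$\theta\sim\theta+2\pi$. It vanishes on the horizon $\Sigma$, which we take to be
compact and connected, of dimension $q=D-2$ and size $r_H\gg\sqrt{\alpha'}$. In
terms of the distance $\rho$ from $\Sigma$,
\begin{equation}\label{metric}
ds^2=d\rho^2+N^2(d\theta+A_ady^a)^2+\gamma_{ab}\,dy^ady^b,\qquad N=\rho+O(\rho^3).
\end{equation}
The symbols $R_{abcd}$, $R_{ab}$ and $R$ denote the intrinsic curvature of
$\Sigma$. The form $F=dA|_\Sigma$ is the curvature of its normal bundle, and
vanishes for a static horizon. The spacetime Riemann tensor is written
$\mathcal R_{MNPQ}$.

A string winding once at inverse temperature $\beta$ obeys
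\begin{equation}\label{twist}
X(\sigma+2\pi)=e^{2\pi\nu\xi}X(\sigma),
\end{equation}
with the thermal minus sign for spacetime fermions. For $0<\nu\le1$, let $\Delta$
be the lowest value of $L_0+\bar L_0$ among the $\xi$-invariant, GSO-allowed
NS-NS states of this sector. We define the thermal-scalar mass by
\begin{equation}\label{def}
m^2(\nu)=\frac{2}{\alpha'}(\Delta-1).
\end{equation}

When $1/\nu$ is an odd integer, (\ref{twist}) is the winding sector of the
conical black hole, as in \cite{dabholkar}. Other rational values of $\nu$ give
the higher twisted sectors of orbifolds. With a spare circle, every real $\nu$
occurs in a Melvin compactification \cite{russo}. In flat space the lowest state
has bosonic weight $\nu(1-\nu)/2$ and fermionic weight $\nu^2/2$ on each side.
Thus $\Delta=\nu$, and (\ref{def}) reproduces (\ref{rindler}). The definition
makes no use of an effective action.

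\section{Stringy horizon at finite size}

\subsection{Main results}

{\it I. General horizons.} At fixed $0<\nu<1$,
\begin{equation}\label{main}
m^2=-\frac{2}{\alpha'}(1-\nu)
-\frac{\alpha'}{8}\,\Lambda(\nu)\,
\big\langle R_{ab}R^{ab}-F_{ab}F^{ab}\big\rangle_\Sigma
+O\!\left(\frac{\alpha'^2}{r_H^6}\right).
\end{equation}
The brackets denote the average over the horizon. With $\psi=\Gamma'/\Gamma$,
\begin{equation}\label{Lambda}
\Lambda(\nu)=2\psi(1)-\psi(\nu)-\psi(1-\nu)>0.
\end{equation}
There is no term of order $1/r_H^2$. For a static horizon the correction is
strictly negative unless $\Sigma$ is Ricci-flat.

{\it II. Near the Hawking temperature.} Since $\Lambda\simeq1/(1-\nu)$ as
$\nu\to1$, the expansion fails when $1-\nu\sim\alpha'/r_H^2$. Put
$s=(1-\nu)/\alpha'$. For a static black hole at fixed $sr_H^2$,
\begin{equation}\label{window}
m^2=\mu(s)+O(\alpha'/r_H^4).
\end{equation}
Here $\mu(s)$ is the lowest eigenvalue of the following operator on
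$\xi$-invariant complex two-tensors:
\begin{equation}\label{H}
(\mathcal H_se)_{MN}=-\nabla^2e_{MN}-2\mathcal R_{MPNQ}e^{PQ}+s^2\xi^2e_{MN}
+2is\big(\nabla_M\xi^P\,e_{PN}-\nabla_N\xi^P\,e_{MP}\big).
\end{equation}

{\it III. Schwarzschild black holes.} For horizon radius $r_H$ and every
$s\ge0$,
\begin{equation}\label{bounds}
-\frac{D(D-3)}{r_H^2}\;\le\;\mu(s)+2s\;\le\;
-\frac{q(q-1)}{2r_H^2}\,\frac{w(w-1)}{(w+1)(w+2)(w+q)},
\qquad w=q+\frac{4sr_H^2}{q-1}.
\end{equation}
The Rindler value is $-2s$, so the eigenvalue lies strictly below it and never
vanishes. At the Hawking temperature, $\mu(0)$ is the eigenvalue of the
Gross--Perry--Yaffe mode. Its known value in four dimensions is
$-0.19/(G_NM)^2$ \cite{gpy}.

Results I and II are derived in worldsheet perturbation theory. Result III is an
exact statement about the operator (\ref{H}).

\subsection{Main tool: locality on the horizon}

At fixed $\nu$ the coordinates normal to $\Sigma$ have no zero modes. The lowest
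states are therefore labelled by a function on $\Sigma$, and a gap of order
$\min(\nu,1-\nu)$ in $\Delta$ separates them from the rest. Perturbation theory
turns $m^2$ into a differential operator on $\Sigma$. Its coefficients are
polynomials in the spacetime curvature and its derivatives at $\rho=0$.

These quantities are fixed by the values of $\gamma_{ab}$ and $A_a$ on $\Sigma$
(compare \cite{moncrief}). Indeed, $\gamma_{ab}$, $N/\rho$ and $A_a$ are even in
$\rho$. The vacuum equations for $\gamma_{ab}$, $N$ and $A_a$ have the leading
radial operators
\[
\partial_\rho^2+\rho^{-1}\partial_\rho,\qquad \partial_\rho^2,\qquad
\partial_\rho^2+3\rho^{-1}\partial_\rho .
\]
None of these annihilates a higher term of the corresponding Taylor series, so
all such terms follow recursively.

Through four derivatives, the operator is thus
$m^2_{\text{Rindler}}-\nabla_\Sigma^2+V$, plus terms of order $\alpha'$ that
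annihilate constants. The most general potential is
\begin{equation}\label{V}
V=c_1R+\alpha'\big(c_2R^2+c_3R_{ab}R^{ab}+c_4R_{abcd}R^{abcd}
+c_5F_{ab}F^{ab}+c_6\nabla^2R\big).
\end{equation}
The $c_i$ depend on $\nu$ but not on $D$, since adding flat directions changes
nothing. We may therefore fix them on any convenient backgrounds.

On $\mathbb R^2\times K3$ the worldsheet theory factorizes and (\ref{rindler}) is
exact. Hence $c_4=0$.

Next take Calabi's Ricci-flat K\"ahler metrics on the canonical bundles of
$\Sigma=S^2$ and $\Sigma=S^2\times S^2$ \cite{calabi}, with $\xi$ rotating the
fibre. Here $F$ is the Ricci form of $\Sigma$ up to a sign, so
$F_{ab}F^{ab}=R_{ab}R^{ab}$. The twist is holomorphic and preserves $N=(2,2)$
supersymmetry. On each side, the lowest state is a chiral or antichiral primary
with R-charge $\pm\nu$, and so has weight $\nu/2$ \cite{lvw}. It could be lifted
only by pairing with a one-form on $\Sigma$, and these spaces have no invariant
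one-forms. Thus $V=0$ order by order. For unit spheres this gives
\[
c_1=0,\qquad 4c_2+2(c_3+c_5)=0,\qquad 16c_2+4(c_3+c_5)=0,
\]
so that $c_2=0$ and $c_5=-c_3$.

Since $c_1=0$, the leading wave function is constant on $\Sigma$. The shift of
the eigenvalue is the average of $V$, in which $c_6$ drops out:
\begin{equation}\label{c3}
\delta m^2=\alpha'c_3(\nu)\,
\big\langle R_{ab}R^{ab}-F_{ab}F^{ab}\big\rangle_\Sigma .
\end{equation}

\subsection{The remaining coefficient}

To find $c_3$ we perturb flat space by a static, transverse and traceless wave.
In this subsection $\alpha'=2$. Let $\Sigma$ be a torus with coordinates
$y^1,y^2,y^3$, and take
\begin{equation}\label{test}
h_{12}=h_{21}=h_0\,I_0(k\rho)\cos ky^3,\qquad \lambda\equiv-k^2 .
\end{equation}
This solves the linearized vacuum equations. On the horizon
$R_{ab}=\frac12k^2h_{ab}$, so
\begin{equation}\label{testR}
\langle R_{ab}R^{ab}\rangle_\Sigma=\tfrac14h_0^2\lambda^2,\qquad F=0.
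\end{equation}
The second-order completion of the metric does not affect (\ref{c3}) at order
$h_0^2$.

The Bessel function $I_0(k\rho)$ is the average of $e^{ip\cdot X}$ over the
directions of a momentum $p$ in the normal plane with $p^2=\lambda$. The shift of
$\Delta$ is therefore an amplitude of two on-shell gravitons between twist
operators, defined as usual by analytic continuation in the momenta.

Place the twist operators at $0$ and $\infty$, and the gravitons at $x$ and $1$.
For $Z=\rho e^{i\theta}$, the twisted mode expansion \cite{dixon} gives
$\langle Z(x)\bar Z(1)\rangle=2G(x)$, where
\begin{equation}
G=\sum_{j\ge0}\left(\frac{x^{j+\nu}}{j+\nu}
+\frac{\bar x^{\,j+1-\nu}}{j+1-\nu}\right),\qquad |x|<1 .
\end{equation}
On the cut plane, $G$ vanishes at $0$ and $\infty$ and obeys
\begin{equation}\label{G}
\partial G=\frac{x^{\nu-1}}{1-x},\qquad
\bar\partial G=\frac{\bar x^{-\nu}}{1-\bar x},\qquad
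G\to-\ln|1-x|^2+\Lambda(\nu)\quad(x\to1).
\end{equation}
The propagators of the left and right superpartners of $Z$ are the untwisted ones
multiplied by $x^{\nu}$ and $\bar x^{-\nu}$.

Let $\vartheta$ be the angle between the two normal momenta, and let
$\eta=\frac12\lambda e^{i\vartheta}$. The exponentials in the vertex operators
contribute
\[
e^{-\lambda\Lambda}\,|x|^{-\lambda}\,|1-x|^{2\lambda}\,e^{-\eta G-\bar\eta\bar G}.
\]
The first two factors are self-contractions, and the third comes from $y^3$. The
left-moving factor of a vertex with full momentum $\mathbf p$ is
$i\partial y^a+(\mathbf p\cdot\Psi)\Psi^a$, where $\Psi$ is the worldsheet
fermion. Two such factors contract to
\[
\frac{1-\lambda-\eta x^\nu-\bar\eta x^{-\nu}}{(1-x)^2},
\]
and the right movers give the complex conjugate.

The perturbation of the action is
$\frac1{2\pi}\int d^2x\,h_{ab}\,\partial y^a\bar\partial y^b$ plus fermion terms,
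with $d^2x$ the area element. At second order, $\delta\Delta$ is $-1/4\pi$ times
the integrated correlator. The two components of $h_{ab}$ give a factor $2$, and
the average of $\cos^2ky^3$ gives $1/2$. Hence
\begin{equation}\label{amp}
\delta m^2=\delta\Delta=-\frac{h_0^2}{4\pi}\,\mathcal I,\qquad
\mathcal I=e^{-\lambda\Lambda}\int_0^{2\pi}\frac{d\vartheta}{2\pi}
\int d^2x\;K\,|P|^2,
\end{equation}
with
\begin{equation}
K=|x|^{-\lambda}|1-x|^{2\lambda-2}e^{-\eta G-\bar\eta\bar G},\qquad
P=\frac{1-\lambda-\eta x^\nu-\bar\eta x^{-\nu}}{1-x}.
\end{equation}

From (\ref{G}) one finds
\begin{equation}
P=\partial\ln K+\ell,\qquad
\ell=\frac{\lambda}{2x}\big(1+e^{i\vartheta}x^\nu\big).
\end{equation}
Both $P$ and $\ell$ are holomorphic, so
\[
K|P|^2=K|\ell|^2+\partial(K\bar P)+\bar\partial(K\ell).
\]
The boundary terms at $0$ and $\infty$ vanish for $\lambda<0$. Those at $x=1$
vanish by analytic continuation. Crossing the cut shifts $\vartheta$ by
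$2\pi\nu$, so the terms on its two sides cancel in the average over $\vartheta$.
Therefore
\begin{equation}
\mathcal I=\frac{\lambda^2}{4}e^{-\lambda\Lambda}\mathcal J,\qquad
\mathcal J=\int_0^{2\pi}\frac{d\vartheta}{2\pi}\int\frac{d^2x}{|x|^2}\,
K\,\big|1+e^{i\vartheta}x^\nu\big|^2 .
\end{equation}

We need $\mathcal J$ as $\lambda\to0$. Cut out discs of small radius $\delta$
around $0$ and $1$, and drop terms that vanish with $\lambda$ or $\delta$. The
disc at $0$ gives
\begin{equation}\label{d0}
-\frac{2\pi}{\lambda}\,\delta^{-\lambda}=-\frac{2\pi}{\lambda}+2\pi\ln\delta .
\end{equation}
Near $x=1$ we have $K\simeq|1-x|^{2u-2}e^{-\lambda\Lambda\cos\vartheta}$, with
$u=\lambda(1+\cos\vartheta)$. Since $|1+e^{i\vartheta}|^2=2u/\lambda$, this disc
gives
\begin{equation}\label{d1}
\int_0^{2\pi}\frac{d\vartheta}{2\pi}\,\frac{2\pi}{\lambda}\,
\delta^{2u}e^{-\lambda\Lambda\cos\vartheta}
=\frac{2\pi}{\lambda}+4\pi\ln\delta .
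\end{equation}
Outside the discs we may set $\lambda=0$, and obtain
\begin{equation}\label{out}
\int d^2x\,\frac{1+|x|^{2\nu}}{|x|^2|1-x|^2}
=-4\pi\ln\delta+\big(\pi\Lambda-2\pi\ln\delta\big).
\end{equation}
The bracket is the $|x|^{2\nu}$ term. It follows by subtracting the disc
contribution $\pi\delta^{2u}/u$ from
\[
\int d^2x\,|x|^{2\nu-2}|1-x|^{2u-2}
=\pi\frac{\Gamma(\nu)\Gamma(u)\Gamma(1-\nu-u)}
{\Gamma(1-\nu)\Gamma(1-u)\Gamma(\nu+u)}
=\frac{\pi}{u}+\pi\Lambda+O(u).
\]

In the sum of (\ref{d0})--(\ref{out}) the poles and logarithms cancel, leaving
$\mathcal J=\pi\Lambda$. The cancellation of the poles confirms $c_1=0$
independently. We find $\delta m^2=-h_0^2\lambda^2\Lambda/16$. Comparison with
(\ref{c3}) and (\ref{testR}) at $\alpha'=2$ gives
\begin{equation}
c_3=-\tfrac18\Lambda(\nu),
\end{equation}
which establishes Result I.

For Schwarzschild, $R_{ab}R^{ab}=q(q-1)^2/r_H^4$. For Kerr we continue from
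imaginary rotation parameter $a$. In an orthonormal frame the combinations
$\frac12R\pm F_{12}$ become $2G_NM/(r_+\mp iav)^3$, where $v$ is the cosine of
the polar angle. The area is uniform in $v$, so
\begin{equation}
\delta m^2_{\text{Kerr}}=-\alpha'\Lambda(\nu)\,(G_NM)^2
\int_0^1\frac{dv}{(r_+^2+a^2v^2)^3}.
\end{equation}

\subsection{Thermal scalar near the Hawking temperature}

Write $\epsilon=1-\nu=\alpha's$, and count $\epsilon$ as being of order
$\alpha'/r_H^2$. A rotation by $2\pi$ changes the sign of spacetime fermions. The
thermal twist (\ref{twist}) is therefore the small rotation
$e^{-2\pi\epsilon\xi}$, with the ordinary GSO projection.

At $\epsilon=0$ the lightest NS-NS states are
$e_{MN}\Psi^M_{-1/2}\tilde\Psi^N_{-1/2}|0\rangle$. On these states
$\frac2{\alpha'}(L_0+\bar L_0-1)$ is, at leading order, the Lichnerowicz operator
\cite{callan}. This gives the first two terms of (\ref{H}).

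For $\epsilon\ne0$, substitute $X(\sigma)=e^{-\epsilon\sigma\xi}Y(\sigma)$ with
$Y$ periodic. Since $\xi$ is an isometry, the only changes in the action are
\begin{equation}
\partial_\sigma X^M\to\partial_\sigma Y^M-\epsilon\xi^M,\qquad
D_\sigma\Psi^M\to D_\sigma\Psi^M-\epsilon\,\nabla_N\xi^M\,\Psi^N,
\end{equation}
and likewise for $\tilde\Psi$. Deformations of this type are familiar from
supersymmetric sigma models \cite{killing}. The Hamiltonian acquires three terms.
\begin{itemize}
\item The stretching energy is
$\frac{\epsilon^2}{4\pi\alpha'}\oint d\sigma\,\xi^2$. At the centre of mass it
equals $\epsilon^2\xi^2/2\alpha'$, which is of order $\epsilon$ because
$|\xi|\sim r_H$. Oscillators correct it at order $\epsilon^2$.
\item The fermion bilinears shift the mode frequencies. A polarization on which
$i\nabla\xi$ has eigenvalue $\omega$ has frequency $\frac12+\epsilon\omega$ on
one side of the worldsheet and $\frac12-\epsilon\omega$ on the other. The
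eigenvalues come in opposite pairs, so the vacuum energy changes only at order
$\epsilon^2$.
\item The cross term is $-\frac{\epsilon}{2\pi\alpha'}\oint\xi_M\,dY^M$. Its part
linear in the oscillators is a total derivative. Its quadratic part is
proportional to the antisymmetric tensor $\nabla_M\xi_N$, and has zero
expectation value in the bosonic vacuum. The remainder contributes to the energy
at order $\epsilon^2$.
\end{itemize}
The other GSO-allowed oscillator levels lie an amount of order one higher.
First-order degenerate perturbation theory is therefore accurate up to
$O(\epsilon^2)$. Multiplying the first two contributions by $2/\alpha'$ gives the
last two terms of (\ref{H}), and establishes Result II. The sign of the last term
is a convention, since transposing $e$ reverses it.

An eigenstate with $m^2<0$ has $L_0=\bar L_0<\frac12$. By unitarity it is a
superconformal primary, so it is not a gauge artefact.

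\subsection{Bounds for the Schwarzschild black hole}

Set $r_H=1$, $n=q-1$, $\kappa=n/2$ and $f=1-r^{-n}$. The metric is
\begin{equation}
ds^2=\frac{f}{\kappa^2}\,d\theta^2+\frac{dr^2}{f}+g_\perp,\qquad
g_\perp=r^2d\Omega_q^2 .
\end{equation}
We have $\xi^2=f/\kappa^2$, and the non-zero eigenvalues of $i\nabla\xi$ are
$\pm r^{-q}$. In units of $r^{-q-1}$, the sectional curvature is $nq/2$ for the
$(r,\theta)$ plane, $-n/2$ for mixed planes, and $1$ for planes tangent to the
sphere.

{\it Lower bound.} Let $\hat r$ be the radial unit vector. Expanding
$\|\nabla_{\hat r}e+s|\xi|e\|^2\ge0$ and integrating by parts gives
\begin{equation}
-\nabla^2+s^2\xi^2\;\ge\;s\,\nabla\!\cdot(|\xi|\hat r)
=\frac{s}{\kappa}\Big(f'+\frac{qf}{r}\Big)\;\ge\;2sr^{-q}.
\end{equation}
The last term of (\ref{H}) is at least $-4sr^{-q}$. These terms together are
therefore at least $-2s$.

On diagonal tensors, the map $e\mapsto\mathcal R_{MPNQ}e^{PQ}$ has the
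eigenvalues $nD/2$, $0$, $-nq/2$ and $-1$, in units of $r^{-q-1}$. On
off-diagonal tensors its eigenvalues are plus or minus a sectional curvature. The
curvature term in (\ref{H}) is thus at least $-nD$. This proves the first
inequality in (\ref{bounds}).

{\it Upper bound.} Define
$\zeta=(dr/\sqrt f+i\sqrt f\,d\theta/\kappa)/\sqrt2$, and take
\begin{equation}
e=\phi(r)\,\zeta\otimes\bar\zeta+c(r)\,g_\perp
\end{equation}
with real $\phi$ and $c$. This is smooth at the horizon, because
$\zeta\otimes\bar\zeta$ is a combination of the metric and the area form of the
$(r,\theta)$ plane. Derivatives along the sphere contribute
$qfr^{-2}[(\phi-c)^2+c^2]$ to $|\nabla e|^2$. The curvature term contributes
$-qnr^{-q-1}[(\phi-c)^2+c^2]$. Introduce
\begin{equation}
t=\frac{s}{\kappa},\qquad
W=\Big(\frac fr\Big)'=\frac{n}{r^{q+1}}-\frac{f}{r^2},\qquad
U=n-f'-\frac{qf}{r}=n-\frac qr+\frac1{r^q}.
\end{equation}
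Omitting the angular volume, the form $Q=(e,(\mathcal H_s+2s)e)$ is
\begin{equation}\label{Q}
Q=\int_1^\infty\! dr\,r^q\Big\{f(\phi'^2+qc'^2)-qW\big[(\phi-c)^2+c^2\big]
+(t^2f+nt)(\phi^2+qc^2)-2tf'\phi^2\Big\}.
\end{equation}

Choose
\begin{equation}
\phi=r^{-q}e^{-t(r-1)},\qquad c=-\phi/w,\qquad w=2t+q .
\end{equation}
Direct differentiation gives
\[
-r^{-q}(r^qf\phi')'+t^2f\phi=\big[qW+t(f'-qf/r)\big]\phi .
\]
Write $\langle g\rangle=\int_1^\infty dr\,r^{-q}e^{-2t(r-1)}g(r)$. Then
(\ref{Q}) becomes
\begin{equation}\label{Q2}
Q=t\langle U\rangle-\frac{2q}{w}\langle W\rangle
+\frac{q}{w^2}\Big[(q-2)\langle W\rangle+t\langle U\rangle
+2t\langle f'\rangle\Big].
\end{equation}

If $g(1)=0$, integration by parts gives
$\langle g'\rangle=\langle(2t+q/r)g\rangle$. Let $B=\langle f/r^2\rangle>0$. We
use three estimates:
\begin{equation}\label{three}
\langle W\rangle\ge wB,\qquad 2t\langle U\rangle\le qB,\qquad
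\langle f'\rangle\le\langle W\rangle+2B .
\end{equation}
The first follows by taking $g=f/r$. The second follows by taking $g=U$, since
$U(1)=0$ and $U'=qf/r^2\ge0$. The third holds pointwise, because
$r^n-1\ge n(r-1)$ implies
\[
f'-W=\frac{n(r-1)}{r^{n+2}}+\frac f{r^2}\le\frac{2f}{r^2}.
\]

By (\ref{three}), the square bracket in (\ref{Q2}) is at most
\[
(w-2)\langle W\rangle+(4t+q/2)B\;\le\;(w-2)\langle W\rangle+2wB
\;\le\;w\langle W\rangle .
\]
The same estimates give $t\langle U\rangle\le q\langle W\rangle/2w$ and
$\langle f'\rangle\le(1+2/w)\langle W\rangle$. Hence
\begin{equation}\label{Q3}
Q\le-\frac{q}{2w}\langle W\rangle\le-\frac{q}{2(w+2)}\langle f'\rangle .
\end{equation}

It remains to divide by the norm. Let
$J_j=\int_1^\infty dr\,r^{-j}e^{-2t(r-1)}$. From $r^{-j}\ge e^{-j(r-1)}$ we have
$J_j\ge1/(2t+j)$. From $2tJ_{j-1}+(j-1)J_j=1$ and $J_{j-1}\ge J_j$ we have
$J_j\le1/(2t+j-1)$, which is an equality at $t=0$. Therefore
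\begin{equation}
\langle f'\rangle=nJ_{2q}\ge\frac{n}{w+q},\qquad
\|e\|^2=\Big(1+\frac q{w^2}\Big)J_q\le\frac{w+1}{w(w-1)} .
\end{equation}
With (\ref{Q3}) and the variational principle, this proves the second inequality
in (\ref{bounds}).

The curvature and $\nabla\xi$ vanish at infinity, so the continuous spectrum of
$\mathcal H_s$ is non-negative. The negative number $\mu(s)$ therefore belongs to
a bound state.

At $s=0$, the antisymmetric, trace and longitudinal parts of $e$ are governed by
non-negative Hodge Laplacians. The negative eigenfunction is thus symmetric,
transverse and traceless. It is the mode of Gross, Perry and Yaffe \cite{gpy}, or
its counterpart in higher dimensions. This completes Result III.

\subsection{Cross-checks}

In flat space the ground state of (\ref{H}) is
$e^{-s\rho^2/2}\,\zeta\otimes\bar\zeta$. Its eigenvalue is $2s-4s=-2s$, in
agreement with (\ref{rindler}).

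For $s\gg1$ the upper bound in (\ref{bounds}) behaves as $-qn^2/8s$. This equals
the pole of (\ref{main}) at $\nu=1$, including its coefficient. The variational
bound is thus saturated where the two regimes overlap, although its derivation
did not use the amplitude.

For $\nu\to0$ the two-derivative action used in \cite{review} is reliable. Its
operator is $-\nabla^2+t_0^2f-2/\alpha'$, with $t_0=\nu/(\alpha'\kappa)$. We have
\[
(-\nabla^2+t_0^2f)\,e^{-t_0(r-1)}=t_0(n-U)\,e^{-t_0(r-1)},\qquad
U\simeq\tfrac12qn(r-1)^2 .
\]
For $t_0\gg1$, treating $-t_0U$ as a perturbation gives
$\delta m^2=-qn/4t_0=-\alpha'qn^2/8\nu$. This is the pole of (\ref{main}) at
$\nu=0$.

The last check also shows the limits of the two-derivative action. It replaces
$\Lambda(\nu)$ by $1/\nu$ and misses the pole at $\nu=1$. At the Hawking
temperature it therefore underestimates $|m^2|$ by a factor of order
$r_H^2/\alpha'$.

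\section{From the zero mode to the negative mode}

The pole at $\nu=1$ has a simple origin. By (\ref{G}), the regularized mean
square distance of the twisted string from the horizon is $\alpha'\Lambda(\nu)$.
It is of string size at generic $\nu$, and reaches $r_H^2$ when
$1-\nu\sim\alpha'/r_H^2$. The state then feels the whole black hole.

In the same limit its polarization $\zeta\otimes\bar\zeta$ splits into a metric
part and a $B$-field part. The $B$-field sector keeps a normalizable zero mode,
the harmonic form $d\xi$, which is the known phase of the winding condensate
\cite{cmw}. On the two-dimensional cigar the metric part is marginal as well, and
it is known to be tied to the winding mode \cite{giveon,gik}. That geometry is
K\"ahler, so it has the same protection as the Calabi metrics of Section III. For
Schwarzschild the metric part is tachyonic, and it is the ground state. The
assumption of \cite{mvz2} that the lowest mode stays marginal at finite size is
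therefore false for these black holes.

The input to the leading area law, on the other hand, now has a controlled error.
By (\ref{window}) and (\ref{bounds}), the deviation from (\ref{rindler}) near the
Hawking temperature is no larger than that caused by a shift
\begin{equation}
\frac{|\delta\beta|}{\beta_{\text{Hawking}}}
=\frac{D(D-3)}{2}\,\frac{\alpha'}{r_H^2},
\end{equation}
up to higher orders in $\alpha'/r_H^2$. To this accuracy the Hagedorn and Hawking
temperatures coincide. At finer resolution the zero of $m^2$ is absent, and one
finds the instability that accompanies the negative specific heat.

Two limitations should be stated. First, a literal cone has a known worldsheet
description only at the orbifold angles, and between them we have used
(\ref{twist}) as the definition of the winding sector. These angles accumulate at
$\nu=0$, so any continuation of the coefficient in (\ref{main}) that is
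meromorphic near $[0,1]$ agrees with ours. Second, we have computed the spectrum
for $\beta\le\beta_{\text{Hawking}}$. We have not derived a corrected density of
long-string states, which would require control at larger or complex $\beta$.

\end{document}
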